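\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\begin{document}
\title{Arnold diffusion in a pendulum lattice: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Kaloshin, Levi and Saprykina showed that a weak localized coupling can carry energy along any prescribed path in a chain of pendula. We derive their theorem from a single minimization of the action. The proof covers periodic and infinite chains at once, and gives a shorter transfer time.

\section{The lattice and its motions.}

Let $\Lambda=\Z$, or $\Lambda=\Z/p\Z$ with $p\ge3$. At each site $i\in\Lambda$ we place a pendulum with angle $x_i$ and energy
$$
E_i=\frac{\dot x_i^2}{2}-U(x_i),\qquad U(x)=1+\cos x\ge0 .
$$
Thus $2\pi\Z$ is the bottom position, and a pendulum resting at the top has energy $0$. The Hamiltonian of the lattice is
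\begin{equation}\label{eq:H}
H=\sum_{i\in\Lambda}E_i+W(x),\qquad
W(x)=\eps\sum_{i\in\Lambda}\beta(x_{i-1},x_i,x_{i+1}),
\end{equation}
and the equations of motion are\footnote{Equation (1) of \cite{KLS} displays only one of the three terms of $\partial W/\partial x_i$. The theorem and the proof there concern the Hamiltonian system (\ref{eq:H}) on a level of its energy, and so do ours. We refer throughout to the arXiv version of \cite{KLS}.}
\begin{equation}\label{eq:system}
\ddot x_i+\sin x_i=-\frac{\partial W}{\partial x_i},\qquad i\in\Lambda .
\end{equation}
The coupling is that of \cite{KLS}:
\begin{equation}\label{eq:beta}
\beta(z)=\eps^r\sum_{n\in\Z^3}\eta\left(\frac{|z-2\pi n|}{\eps}\right),\qquad z\in\R^3 .
\end{equation}
Here $r\ge3$ is fixed, $\eta>0$ on $[0,1)$, $\eta=0$ on $[1,\infty)$, and $z\mapsto\eta(|z|)$ is smooth. Nothing else is assumed about $\eta$. As in \cite{KLS}, the components of the support of $\beta$ are called \emph{lenses}.

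\begin{thm}\label{thm:main}
Fix $h>0$. There are $\eps_0>0$ and $C$, depending only on $h$, $r$ and $\eta$, with the following property. Let $0<\eps<\eps_0$, and let $(\sigma_j)_{j\in\Z}$ be any sequence of integers with $|\sigma_{j+1}-\sigma_j|=1$, read mod $p$ if $\Lambda=\Z/p\Z$. Then there are a solution of (\ref{eq:system}) with $H=h$ and times $(t_j)_{j\in\Z}$ such that, for all $j$,
\begin{equation}\label{eq:accuracy}
|E_{\sigma_j}(t_j)-h|+\sum_{i\ne\sigma_j}|E_i(t_j)|\le C\eps^{2r+2}
\end{equation}
and
\begin{equation}\label{eq:time}
0<t_{j+1}-t_j\le C\eps^{-2r-2}.
\end{equation}
\end{thm}

The case $h=1$ contains Theorem 1 of \cite{KLS}, which has the error $C\sqrt\eps$ for each pendulum and the time $C\eps^{-4r-8}$. The proof there is written out for $p=4$ and a monotone path. We do not claim that the exponent in (\ref{eq:time}) is optimal.

Instability of this kind was discovered by Arnold \cite{A}, and its variational treatment goes back to Bessi \cite{Bs} and Mather \cite{Ma}. Lenses were used by Kaloshin and Levi \cite{KL1,KL2}. After \cite{KLS}, Huang \cite{H} obtained energy transfer in periodic lattices with certain analytic couplings. Giuliani and Guardia \cite{GG} obtained it in infinite lattices, for suitable couplings and without a time estimate, by means of invariant manifolds and a Lambda lemma.

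The mechanism we use is the one of \cite{KLS}. Two pendula exchange energy with the help of a third, the prescribed numbers of turns change slowly, and the lenses force a constrained minimum to be interior. What changes is the way the orbit is built. In \cite{KLS} it is glued from geodesic segments joining small sections. This requires solving boundary value problems for the pendulum, bounding the derivatives of their solutions, and matching the segments near the lenses by the implicit function theorem. It also requires separate estimates for the pendula near the top. We need none of this. We minimize over whole curves, and constrain only the \emph{times} at which the pendula pass through the bottom. A reflection shows that every pendulum of the minimizer rotates forward with positive energy, after which all pendula obey the same elementary estimates.

Several ingredients are familiar. Passage times serve as variables in \cite{Bs} and in the work of Berti and Bolle \cite{BB}, where the derivative of the action in such a time is a jump of energy. Minimizing under constraints which turn out to be inactive is Mather's method \cite{Ma}. The reflection is a form of the classical argument that a minimizer has no corners; monotone minimizing passages of a pendulum appear also in \cite[Lemma 4.2]{N}. No result of these papers is used below. We rely only on the direct method of the calculus of variations, uniqueness for ODEs, and the Arzel\`a--Ascoli theorem.

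\subsection{An informal account of the transfer}

To move the energy from $\sigma_j$ to $\sigma_{j+1}$, we ask $\sigma_j$ and its two neighbors to meet at the bottom $N$ times. From one meeting to the next, the giver makes $N,N-1,\dots,1$ turns, while the taker catches up. All the others make a single slow turn between the meetings they attend. Each meeting then changes the energies by $O(1/N)$.

Suppose that the three pendula arrive $O(\eps)$ apart in time and miss the lens. Synchronizing them costs $O(\eps/N)$ in action, while crossing the lens saves an amount of order $\eps^{r+2}$. So if $N$ is a large multiple of $\eps^{-r-1}$, a minimizer never misses. The transfer takes $N$ stages, each of duration about $N$, which gives (\ref{eq:time}).

\section{The proof of Theorem \ref{thm:main}.}\label{sec:proof}

We first treat periodic paths, and pass to the limit in Section \ref{sec:limit}. The argument uses two lemmas about the minimizer, which are stated and proved in Sections \ref{sec:monotone} and \ref{sec:energy}. Throughout, $\eps$ is small and $N\ge1/\eps$ is an integer to be fixed later. Constants depend only on $h,r,\eta$, and in particular not on $N$, $\Lambda$ or the path.

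Call a pendulum \emph{low} if $\dist(x_i,2\pi\Z)<\eps$, and \emph{free} on a time interval if $\ddot x_i+\sin x_i=0$ there. We use three properties of the coupling, all immediate from (\ref{eq:beta}).
\begin{enumerate}
\item[(W1)] $W$ is $2\pi$-periodic in each $x_i$, and is unchanged when a single $x_i$ is reflected about a point of $\pi\Z$.
\item[(W2)] A term of $W$ vanishes, together with its gradient, unless all three of its pendula are low. Moreover, $0\le W\le\sum U(x_i)$ and $|\partial W/\partial x_i|\le1$.
\item[(W3)] If three consecutive pendula are within $\eps/4$ of $2\pi\Z$, then $W\ge\eta_0\eps^{r+1}$, where $\eta_0=\min_{[0,1/2]}\eta>0$.
\end{enumerate}

\subsection{Choosing the itinerary}

The itinerary consists of \emph{meetings} and \emph{stages}, both numbered by $k\in\Z$. Stage $k$ lies between meetings $k$ and $k+1$. For $jN<k\le(j+1)N$, meeting $k$ is attended by the triple
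$$
J_k=\{c_k-1,\ c_k,\ c_k+1\},\qquad c_k=\sigma_j .
$$
For $k=jN+m$ with $0\le m<N$, put
$$
n_{\sigma_j,k}=N-m,\qquad n_{\sigma_{j+1},k}=m,\qquad n_{i,k}=0\ \text{ for all other } i .
$$
Pendulum $i$ is a \emph{runner} at stage $k$ if $n_{i,k}>0$, and a \emph{sleeper} otherwise. By construction:
\begin{enumerate}
\item[(I1)] Stage $k$ has at most two runners. They belong to $J_k\cap J_{k+1}$, and $\sum_i n_{i,k}=N$.
\item[(I2)] $|n_{i,k}-n_{i,k-1}|\le1$ and $\dist(c_k,c_{k-1})\le1$.
\end{enumerate}

Until Section \ref{sec:limit} we assume that $\sigma$ has a period $q$, so that the itinerary has period $K=qN$. The set $I=\bigcup_kJ_k$ is then finite. We put the pendula outside $I$ at rest at the top. By (W2) they satisfy (\ref{eq:system}) whatever the others do, and they have zero energy. We therefore disregard them and write $x=(x_i)_{i\in I}$.

\subsection{A constrained minimum, and why it is interior}\label{sec:variational}

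\paragraph{1. Admissible curves.}
Consider a curve $x\in H^1_{\rm loc}(\R,\R^I)$, together with a number $P>0$ and \emph{arrival times} $\tau_{i,k}$, where $k\in\Z$ and $i\in J_k$. Let $s_k=\tau_{c_k,k}$ be the arrival time of the middle pendulum, and let $T_k=s_{k+1}-s_k$. We call these data \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $x_i(\tau_{i,k})\in2\pi\Z$. If $k<k'$ are consecutive meetings attended by $i$, then
$$x_i(\tau_{i,k'})-x_i(\tau_{i,k})=2\pi\max(n_{i,k},1).$$
\item[(A2)] $|\tau_{i,k}-s_k|\le2\eps$ and $T_k\ge1$.
\item[(A3)] $\tau_{i,k+K}=\tau_{i,k}+P$, and $x(t+P)-x(t)$ is a constant vector.
\end{enumerate}
For example, one may take $\tau_{i,k}=k$ and $x$ piecewise linear. We minimize, over all admissible data, the action
$$
A=\int_0^P\Big(\frac{|\dot x|^2}{2}+\sum_{i\in I}U(x_i)-W(x)+h\Big)\,dt .
$$
The integrand is $P$-periodic, so we may normalize $s_0=0$ and $x(0)\in[0,2\pi]^I$. By (W2) the integrand is at least $|\dot x|^2/2+h$. Hence $P$ and $\int_0^P|\dot x|^2dt$ are bounded along a minimizing sequence, while $P\ge K$. Along a subsequence, $P$ and the arrival times converge, and the curves converge locally uniformly and weakly in $H^1_{\rm loc}$. Conditions (A1)--(A3) pass to the limit and $A$ is lower semicontinuous, so a minimizer exists.

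From now on $x$ is a minimizer. Every modification of $x$ is understood to be repeated periodically. We divide the time axis into the intervals
$$
w_k=[s_k-3\eps,\ s_k+3\eps],\qquad \Delta_k=[s_k+3\eps,\ s_{k+1}-3\eps].
$$

\paragraph{2. The cost of a delay.}
Let $u$ be a free motion with energy $E$ on an interval of length $\ell$. Reparametrize it affinely so that it takes time $\ell+\theta>0$. This multiplies $\int\dot u^2/2$ by $\ell/(\ell+\theta)$ and $\int U(u)$ by $(\ell+\theta)/\ell$. The difference of these two integrals was $E\ell$, so their sum changes by exactly
\begin{equation}\label{eq:delay}
-\theta E+\frac{\theta^2}{\ell(\ell+\theta)}\int\frac{\dot u^2}{2}\,dt .
\end{equation}

\paragraph{3. What the lemmas provide.}
Lemmas \ref{lem:monotone} and \ref{lem:energy} use only what has been said so far. By Lemma \ref{lem:monotone}, each $x_i$ is strictly increasing, solves its equation between its arrival times, and has speed greater than $1$ when low. On $\Delta_k$ at most two pendula are low at a time, and each pendulum is free, with an energy $E_{i,k}>0$. On $w_k$ only members of $J_k$ can be low. By Lemma \ref{lem:energy}, all speeds are at most $v=\sqrt{2h+4}+1$, and
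\begin{equation}\label{eq:summary}
\sum_iE_{i,k}=h,\qquad \frac Nv\le T_k\le CN,\qquad |E_{i,k}-E_{i,k-1}|\le\frac CN .
\end{equation}
Finally, the sleepers at any stage have total energy at most $CN^{-2}$.

\paragraph{4. The key step: the inequalities in (A2) are strict.}
We already have $T_k\ge N/v>1$. Suppose that $|\tau_{i,k}-s_k|=2\eps$ for some $k$ and some $i\in J_k$.

By the two bounds on the speed, a member of $J_k$ is low during $w_k$ only at times less than $\eps$ away from its own arrival time. So $i$ and $c_k$ are never low together during $w_k$. Consequently, no three pendula are low together on
$$
[a,b]=\Delta_{k-1}\cup w_k\cup\Delta_k ,
$$
and $W(x(t))=0$ there. Each pendulum $l\in J_k$ is then free on $[a,\tau_{l,k}]$ with energy $E_{l,k-1}$, and free on $[\tau_{l,k},b]$ with energy $E_{l,k}$.

For each $l\in J_k$, reparametrize these two pieces of $x_l$ affinely onto $[a,s_k]$ and $[s_k,b]$. Leave everything else unchanged. The new curve $\tilde x$ is admissible, with all three arrival times at meeting $k$ equal to $s_k$. Put $\theta_l=s_k-\tau_{l,k}$, so that $|\theta_l|\le2\eps$. By (\ref{eq:delay}) and (\ref{eq:summary}), the part of the action not involving $W$ grows by at most
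$$
\sum_{l\in J_k}\Big(\theta_l\,(E_{l,k}-E_{l,k-1})+\frac{C\theta_l^2}{N}\Big)\le\frac{C_1\eps}{N}.
$$
On the other hand, the three pendula of $\tilde x$ are all at the bottom at time $s_k$, and their speeds are at most $2v$. So (W3) applies for $|t-s_k|\le\eps/(8v)$. Since $W\ge0$ at all other times,
$$
A(\tilde x)-A(x)\le\frac{C_1\eps}{N}-\frac{\eta_0\,\eps^{r+2}}{4v}.
$$
We now fix
\begin{equation}\label{eq:N}
N=\lceil C_0\,\eps^{-r-1}\rceil,\qquad C_0=1+4vC_1/\eta_0 .
\end{equation}
Then $A(\tilde x)<A(x)$, a contradiction.

\paragraph{5. The minimizer is the required solution.}
Let $\xi$ be a smooth $P$-periodic curve in $\R^I$. Since $x_i$ is strictly increasing, for small $|\lambda|$ the function $x_i+\lambda\xi_i$ takes the value $x_i(\tau_{i,k})$ at a time close to $\tau_{i,k}$. The inequalities in (A2) are strict, so $x+\lambda\xi$ is admissible with these new arrival times. Hence the first variation of $A$ vanishes, and $x$ solves (\ref{eq:system}) on all of $\R$. Evaluating $H$ on $\Delta_k$, where $W=0$, we find $H=h$.

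Let $t_j=s_{jN}+3\eps\in\Delta_{jN}$. The only runner at stage $jN$ is $\sigma_j$. Therefore
\begin{equation}\label{eq:periodic}
h-E_{\sigma_j}(t_j)=\sum_{i\ne\sigma_j}|E_i(t_j)|\le\frac{C}{N^2},\qquad
\frac{N^2}{v}\le t_{j+1}-t_j\le CN^2 .
\end{equation}
In view of (\ref{eq:N}), this proves the theorem for periodic paths.

\subsection{Arbitrary paths}\label{sec:limit}

Given any path $\sigma$, let $\sigma^\nu$ be the periodic path which agrees with $\sigma$ for $|j|\le\nu$ and runs back and forth along this piece. Let $x^\nu$ and $t_j^\nu$ be the solution and the times constructed above, normalized by $t^\nu_0=0$ and $x_i^\nu(0)\in[0,2\pi]$. The number $N$ does not depend on $\nu$, and $|\dot x_i^\nu|\le v$, $|\ddot x_i^\nu|\le2$.

Along a diagonal subsequence, each $t_j^\nu$ converges to some $t_j$, and each $x_i^\nu$ converges in $C^1_{\rm loc}$ to some $x_i$. Every equation in (\ref{eq:system}) involves at most five pendula, so $x$ is a solution. The bounds (\ref{eq:periodic}) pass to the limit, by Fatou's lemma for the sum. This gives (\ref{eq:accuracy}) and (\ref{eq:time}).

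It remains to check that $H=h$, which is clear if $\Lambda$ is finite. Let $\Lambda=\Z$ and fix $t$. There is a $j$ such that $t\in(t^\nu_{j-1},t^\nu_{j+1})$ for all large $\nu$ in the subsequence. A pendulum of $x^\nu$ with $|i-\sigma_j|\ge3$ attends no meeting during this interval. By Lemmas \ref{lem:monotone}(b) and \ref{lem:energy}(b), it is not low at time $t$, and $0\le E_i\le C|i-\sigma_j|^{-2}$. Thus the series (\ref{eq:H}) has a summable majorant independent of $\nu$, and $H=h$ at time $t$ by dominated convergence. \qed

\section{The monotonicity Lemma.}\label{sec:monotone}

In this section and the next, $x$ is the minimizer of Section \ref{sec:variational}, for an arbitrary $N\ge1/\eps$. It is not yet known to be a solution, since its velocity might jump at the arrival times.

\begin{lem}\label{lem:monotone}
\emph{(a)} Between two consecutive arrival times of pendulum $i$, the function $x_i$ is $C^2$ and satisfies its equation in (\ref{eq:system}); in particular $|\ddot x_i|\le2$. Moreover, $\dot x_i>0$ there, $\dot x_i>1$ when $i$ is low, and $E_i>0$ when $i$ is not low.

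\emph{(b)} Let $i$ be a sleeper at stage $k$, and let $k'\le k<k''$ be the consecutive meetings it attends. Then $i$ makes exactly one turn between these meetings. On $[s_{k'}+3\eps,\,s_{k''}-3\eps]$ it is not low, and hence it is free.

\emph{(c)} On $\Delta_k$ at most two pendula are low at a time, and each pendulum is free, with an energy $E_{i,k}>0$. If $i\notin J_k$, then $i$ is not low on $w_k$, and $E_{i,k}=E_{i,k-1}$.
\end{lem}

\begin{proof}
(a) Let $\tau<\tau'$ be the two arrival times. Changing $x_i$ on $[\tau,\tau']$ with fixed end values preserves admissibility. So $x_i$ minimizes the action on this interval, the other coordinates being given continuous functions of $t$. Any such minimizer is $C^2$ and solves the $i$-th equation. By (W1), the constants in $\pi\Z$ solve the same scalar equation, and $x_i$ is not constant. Uniqueness for this equation gives
\begin{equation}\label{eq:nonzero}
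\dot x_i(t)\ne0\quad\text{whenever}\quad x_i(t)\in\pi\Z .
\end{equation}

We claim that $x_i$ takes each value in $\pi\Z$ at most once on $[\tau,\tau']$. Suppose that it takes such a value at two times. At least one of them lies in $(\tau,\tau')$, because $x_i(\tau)\ne x_i(\tau')$. Reflect $x_i$ about this value between the two times. By (W1) the action is unchanged, so we obtain another minimizer. By (\ref{eq:nonzero}) it has a corner, which is impossible.

Thus $x_i$ passes the levels $x_i(\tau),\,x_i(\tau)+\pi,\dots,x_i(\tau')$ once each, in this order. At each passage through the top we have $\dot x_i>0$, and hence $E_i>0$. Follow the motion from such a passage, forward or backward in time. Until it becomes low, the pendulum is free, so it keeps this energy and $\dot x_i=\sqrt{2(E_i+U(x_i))}>0$. It therefore becomes low with $\dot x_i^2>2U(\eps)>3$. Since $|\ddot x_i|\le2$, the quantity $\dot x_i^2$ changes by at most $4\eps$ over the remaining distance $\eps$. So $\dot x_i>1$ until the bottom is reached. These arcs cover $[\tau,\tau']$, which proves (a).

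(b) We have $n_{i,k'}=0$. This is the hypothesis if $k'=k$. Otherwise $i\notin J_{k'+1}$, and it follows from (I1). So $i$ makes one turn, by (A1). By (a), it is low during this turn only at times less than $\eps$ away from $\tau_{i,k'}$ or $\tau_{i,k''}$. Now apply (A2) and (W2).

(c) By (b), only the runners can be low on $\Delta_k$, and there are at most two of them. By (W2), all pendula are free there. No pendulum stays low for longer than $2\eps<|\Delta_k|$, so $E_{i,k}>0$ by (a). If $i\notin J_k$, then $i$ is a sleeper at stage $k$, and the interval in (b) contains $\Delta_{k-1}\cup w_k\cup\Delta_k$.
\end{proof}

\section{The energy Lemma.}\label{sec:energy}

\begin{lem}\label{lem:energy}
Let $v=\sqrt{2h+4}+1$. The following hold for every $k$.

\emph{(a)} $\sum_iE_{i,k}=h$, all speeds are at most $v$, and $T_k\ge N/v$.

\emph{(b)} A sleeper $i$ at stage $k$ has $E_{i,k}\le CN^{-2}(1+\dist(i,c_k))^{-2}$. The sleepers together have energy at most $CN^{-2}$, and $T_k\le CN$.

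\emph{(c)} $|E_{i,k}-E_{i,k-1}|\le C/N$ for every $i$.
\end{lem}

\begin{proof}
(a) Reparametrize the whole curve on $\Delta_k$ affinely so that it takes an extra time $\theta$, shifting the rest of the curve and increasing $P$ accordingly. The result is admissible if $T_k+\theta\ge1$. Since $W=0$ on this piece, (\ref{eq:delay}) shows that the action changes by
$$
\theta\Big(h-\sum_iE_{i,k}\Big)+O(\theta^2).
$$
Hence $\sum_iE_{i,k}\le h$, with equality if $T_k>1$. The energies are positive, so each is at most $h$, and $\dot x_i\le\sqrt{2h+4}$ on every $\Delta_k$. On $w_k$ the bound $|\ddot x_i|\le2$, applied on each side of the arrival time if there is one, gives $\dot x_i\le v$.

By (I1), some runner makes at least $N/2$ turns in a time at most $T_k+4\eps$. Thus $T_k\ge\pi N/v-4\eps\ge N/v>1$, and the equality follows.

(b) Let $d=\dist(i,c_k)$, and let $k',k''$ be as in Lemma \ref{lem:monotone}(b). Since $i\in J_{k''}$, (I2) gives $d\le1+(k''-k)$, so that $1+d\le3(k''-k')$. By (a), the interval in Lemma \ref{lem:monotone}(b) has length at least
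$$
(k''-k')\frac Nv-6\eps\ge\frac{(1+d)N}{6v}.
$$
On this interval the pendulum has speed at least $\sqrt{2E_{i,k}}$, and it travels at most $2\pi$. This gives the first bound.

There are at most two sites at each distance $d$, so the sleepers have total energy at most $CN^{-2}\le h/3$. Some runner therefore has energy at least $h/3$, and so has speed at least $\sqrt{2h/3}$ on $\Delta_k$. It travels at most $2\pi N$ there, whence $T_k\le CN$.

(c) Let $\omega(E)$ be the mean angular velocity of the free rotation with energy $E\in(0,h]$. Write $y=\sqrt{2(E+U)}$, and let $\langle\cdot\rangle$ denote the average over the circle. Then $1/\omega=\langle y^{-1}\rangle$. Differentiating in $E$ and using Jensen's inequality, we get $\omega'/\omega^2=\langle y^{-3}\rangle\ge\omega^{-3}$. Thus
\begin{equation}\label{eq:twist}
\omega'\ge1/\omega\ge1/v .
\end{equation}

The displacement of pendulum $i$ over $\Delta_k$ is within $2\pi$ of $\omega(E_{i,k})|\Delta_k|$. It is also within $2\pi$ of $2\pi n_{i,k}$: for a runner by (A1) and the bound on the speed, and for a sleeper by Lemma \ref{lem:monotone}(b). Dividing by $T_k\ge N/v$, we obtain
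$$
\Big|\omega(E_{i,k})-\frac{2\pi n_{i,k}}{T_k}\Big|\le\frac CN\qquad\text{for all } i,k .
$$

Suppose that $T_k\ge T_{k-1}$; in the opposite case exchange the roles of the two stages. By (I2),
$$
\frac{n_{i,k}}{T_k}\le\frac{n_{i,k-1}+1}{T_{k-1}}\le\frac{n_{i,k-1}}{T_{k-1}}+\frac vN .
$$
Hence $\omega(E_{i,k})\le\omega(E_{i,k-1})+C/N$. By (\ref{eq:twist}), with a new constant,
$$
E_{i,k}-E_{i,k-1}\le C/N\qquad\text{for every } i .
$$
These differences sum to zero by (a), and at most three of them are nonzero by Lemma \ref{lem:monotone}(c). So each of them is also at least $-2C/N$.
\end{proof}

\end{document}
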